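\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Aug}{\operatorname{Aug}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Cluster structures from Legendrian double twist knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hughes and Ma: for fixed $c$, the $m$-graded augmentation varieties of the Legendrian double twist knots $\La[w,c]$ carry the same cluster structure, and each cluster chart comes from an exact Lagrangian filling of Maslov number $m$. The proof rests on one formula, which writes a Reeb chord of the twist region as a sum over the triangles at a vertex of a triangulated polygon. From it we read off the charts, the cluster variables, the Maslov number and the augmentation variety itself.
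\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection*{Scientific Context}
An exact Lagrangian filling of a Legendrian knot maps an algebraic torus into the augmentation variety of the knot, and Hamiltonian isotopic fillings have the same image \cite{EHK}. Pan \cite{Pan} computed these maps for the Catalan number of fillings of the $(2,n)$ torus link constructed in \cite{EHK}. Their images are now understood as the charts of a cluster structure. Such structures were found for positive braid closures in \cite{GSW}, and for certain $2$-bridge links, using ungraded augmentations in characteristic two, in \cite{CSHW}. In the setting of sheaves, Casals and Weng \cite{CW} described the quivers and cluster variables in symplectic terms; see \cite{Cas} for a recent survey.

Hughes and Ma \cite{HM} compared these structures across the Legendrian representatives of a double twist knot, where the Maslov number of a filling need not vanish. The proof of their main theorem has four parts. They develop a calculus of Maslov potentials on decomposable cobordisms, and they compute the full differential of the Chekanov-Eliashberg DGA. They then identify each saddle cobordism with a cluster localization of a Grassmannian, following \cite{CSHW}. Finally, they identify the cluster variables on each chart, using \cite{Hug}.

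\subsection*{Main results}
Let $c\geq2$ be even and let $w$ be a nonempty word of even length in the tangles $S$ and $Z$. The Legendrian double twist knot $\La[w,c]$ is described in Section~\ref{sec: knots}. Write $m=m(w)$ for the absolute difference between the numbers of $S$'s and $Z$'s in $w$. Over an algebraically closed field $\Bbbk$, set
\[
X_c=\{(a_1,\dots,a_c)\in\Bbbk^c \mid K_c\neq0\},
\]
where the continuants are defined by $K_0=1$, $K_1=a_1$ and $K_j=a_jK_{j-1}+K_{j-2}$.

\begin{theorem}\label{thm: main}
There is an isomorphism $\Aug_m(\La[w,c])\cong X_c$, and the following hold.
\begin{enumerate}
\item $X_c$ has a cluster structure of type $A_{c-1}$ with one frozen variable. Its seeds are indexed by the triangulations $T$ of a $(c+2)$-gon.
\item The chart of the seed $T$ is induced by an exact Lagrangian filling $L_T$ of $\La[w,c]$ with Maslov number $m$.
\item The quiver of the seed $T$ is the intersection quiver of a basis of $H_1(L_T)$ whose mutable members are $\L$-compressing cycles. The cluster variables are, up to sign, the holonomies along the dual basis, and mutation is realized by Lagrangian disk surgery.
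\end{enumerate}
In particular, for any two words $w$ and $w'$ there is an isomorphism $\Aug_{m(w)}(\La[w,c])\cong\Aug_{m(w')}(\La[w',c])$ that identifies the cluster structures.
\end{theorem}

\begin{remark}
Taking $w=(ZS)^{z^+}(SZ)^{z^-}(SS)^{m/2}$ gives \cite[Theorem 1.1]{HM}. Part (3) is the geometric meaning given there to the term `cluster structure', following \cite{CW}.
\end{remark}

\begin{corollary}\label{cor: catalan}
The knot $\La[w,c]$ has at least $\frac1{c+1}\binom{2c}{c}$ Hamiltonian isotopy classes of exact Lagrangian fillings with Maslov number $m$.
\end{corollary}

Attach the Reeb chords $a_1,\dots,a_c$ of the twist region to vertices of the polygon, and put $\bar a_p=(-1)^pa_p$. On the chart of $T$, with cluster variables $P_{ij}$, the Ptolemy relation gives
\begin{equation}\label{eq: angle}
\bar a_p=\sum_{\text{triangles } pqq' \text{ of } T}\frac{P_{qq'}}{P_{pq}P_{pq'}}.
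\end{equation}
The filling $L_T$ has one saddle for each triangle, and each saddle contributes the corresponding term of \eqref{eq: angle} to the induced augmentation. This identifies the chart and its cluster variables at once, with no cluster localizations. Since the formula is homogeneous, it gives the Maslov number, with no potentials on cobordisms. Since the chart is dense, only the short disks of the differential need to be counted, and there are no cases depending on $w$.

The fillings are those of \cite{HM}, and the method of building them from triangulations goes back to \cite{EHK,TZ,Hug}. Identity \eqref{eq: angle} is classical: it is the additivity of Penner's horocyclic lengths \cite{Pen}, and it specializes to the triangle count of Conway and Coxeter \cite{CC}. For torus links, the Laurent polynomials we obtain appear modulo $2$ in \cite[Section 3.1]{Pan}, and their relation to continuants appears in \cite{Hug}. What is new here is the deduction of the whole theorem from this identity. We quote only general facts, recalled in Sections~\ref{sec: geometric} and~\ref{sec: algebraic}, and none of the lemmas of \cite{HM}.

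\subsection*{Statement on AI use}
This paper was written by an AI system.

\subsection*{Organization}
Sections~\ref{sec: geometric} and~\ref{sec: algebraic} collect the background, and Section~\ref{sec: knots} describes the knots. Section~\ref{sec: aug} embeds the augmentation variety in $X_c$. Section~\ref{sec: cluster} constructs the seeds and the fillings and proves Theorem~\ref{thm: main}.

\section{Geometric background}\label{sec: geometric}

\subsection{Legendrian links and Lagrangian fillings}
We work in $(\R^3,\ker(dz-y\,dx))$. Reeb chords are the crossings of the Lagrangian projection to the $xy$-plane. By \cite[Proposition 2.2]{Ng}, a front can be redrawn so that its slopes decrease from top to bottom, except just before a crossing or right cusp, where the two strands involved exchange slopes. The Lagrangian projection is then the \dfn{resolution} of the front: crossings are kept, left cusps are smoothed, and each right cusp becomes a crossing followed by a small loop. The left and right quadrants of each crossing are positive, and the other two are negative.

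Our fillings are embedded, oriented and exact in the symplectization $(\R_{>0}\times\R^3,d(\rho(dz-y\,dx)))$. The \dfn{Maslov number} of a filling $L$ is the nonnegative generator of the image of its Maslov class $\mu:H_1(L)\to\Z$. A curve in $L$ is an \dfn{$\L$-compressing cycle} if it bounds an embedded Lagrangian disk whose interior misses $L$.

We build fillings from the elementary cobordisms of \cite{EHK}: traces of isotopies, the disk bounded by the standard unknot, and saddles. A saddle, or \dfn{pinch}, replaces a positive crossing by its oriented resolution. It exists when the chord is \dfn{contractible}, that is, when it can be made arbitrarily short while the Lagrangian projection changes by a planar isotopy.

\subsection{Legendrian weaves}
Sending $(\rho,x,y,z)$ to the covector $\rho y\,dx+z\,d\rho$ at $(x,\rho)$ identifies the symplectization with the cotangent bundle of a half-plane. Let $\Gamma$ be a trivalent graph in a rectangle of this half-plane. An embedded two-sheeted \dfn{weave} on $\Gamma$ is the graph of a two-valued form $\pm dF$. Here $F$ vanishes exactly on $\Gamma$, $dF\ne0$ away from the vertices, and $F=\operatorname{Re}\zeta^{3/2}$ in a local coordinate $\zeta$ at each vertex.

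\begin{proposition}\label{prop: weaves}\leavevmode
\begin{enumerate}
\item \cite[Proposition 3.1]{Hug} Suppose that two strands of a front cross twice, with a single Reeb chord between the crossings. The pinch at this chord is Hamiltonian isotopic, relative to its boundary, to the weave with one vertex that merges the two crossings into one.
\item \cite[Theorem 4.21]{CZ} Flipping an inner edge of $\Gamma$ changes the weave by Lagrangian disk surgery along the circle lying over that edge.
\end{enumerate}
\end{proposition}

\section{Legendrian invariants and cluster algebras}\label{sec: algebraic}

\subsection{The Chekanov-Eliashberg DGA and its augmentations}
Let $\La$ be a knot with rotation number zero and one base point $t$. The commutative DGA $\SA(\La)$ is generated over $\Bbbk$ by $t^{\pm1}$ and the Reeb chords. Its differential counts immersed disks $\Delta$ in the Lagrangian projection with convex corners, exactly one of which is positive. At a positive crossing two adjacent quadrants are shaded, in a position fixed by the orientation, and $\sgn(\Delta)$ is $-1$ to the number of shaded corners of $\Delta$.

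For $m$ even, an \dfn{$m$-graded augmentation} is an algebra map $\epsilon:\SA(\La)\to\Bbbk$ with $\epsilon\circ\partial=0$ that kills the chords of degree not divisible by $m$. It satisfies $\epsilon(t)=-1$ by \cite{Lev}. The \dfn{augmentation variety} $\Aug_m(\La)$ is the set of these maps modulo DGA homotopy. A homotopy is a twisted derivation $h$ with $\epsilon_1-\epsilon_2=h\circ\partial$, so homotopic augmentations agree on cycles.

We use the following description of cobordism maps. Part (3) is a special case of the formula for proper chords in \cite[Section 4.2]{CN}.\footnote{The signed formulas are stated in \cite{CN} for Maslov number zero. They involve only the parity of the grading, and we use them for all oriented cobordisms, as in \cite[Section 3.1]{HM}. The link automorphisms allowed in \cite{CN} can only change the signs of the variables $s_k$ below.}

\begin{proposition}[\cite{EHK,Kar,CN}]\label{prop: maps}\leavevmode
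\begin{enumerate}
\item A filling $L$ of $\La$ induces a DGA map $\epsilon_L:\SA(\La)\to\Bbbk[H_1(L)]$, which preserves degrees when a class $\eta$ has degree $-\mu(\eta)$. Up to homotopy, $\epsilon_L$ is invariant under Hamiltonian isotopy and is the composite of the maps of the elementary pieces of $L$.
\item A planar isotopy of the Lagrangian projection fixes all chords. A Reidemeister II move fixes the chords shorter than the two it creates.
\item Let $a$ be a contractible positive crossing, with both strands running to the right. Suppose that every immersed disk with a positive convex corner at $a$ is an embedded bigon with two positive corners. The pinch at $a$ leaves base points $s$ and $-s^{-1}$ on the upper and lower strands, and it induces
\[
a\mapsto s,\qquad a'\mapsto a'+s^{-1}\sum_\Delta\sgn(\Delta)\,\beta(\Delta)\quad(a'\neq a).
\]
The sum is over the bigons between $a$ and $a'$, and $\beta(\Delta)$ is the product of the base points on $\partial\Delta$, each inverted if $\partial\Delta$ runs against the link.
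\item The elementary maps fix the variables $s$. Capping off an unknot imposes only that the product of its base points be $-1$. In $\Bbbk[H_1(L)]$, the exponent of $s$ records intersections with the core of its handle, which is the arc descending from the saddle point to $s$ and $-s^{-1}$.
\end{enumerate}
\end{proposition}

If $m$ divides the Maslov number of $L$, evaluating $\epsilon_L$ on local systems gives the \dfn{induced map} $\phi_L:\Hom(H_1(L),\Bbbk^*)\to\Aug_m(\La)$.

\subsection{Cluster varieties}
A \dfn{seed} on an affine variety $X$ consists of a quiver and a regular function for each of its vertices, such that these functions identify their nonvanishing locus with a torus. This locus is the \dfn{chart} of the seed. A \dfn{cluster structure} is a full mutation class of seeds whose charts cover $X$ up to codimension two. We also require that $\SO(X)$ equal both the cluster algebra and the upper cluster algebra, with frozen variables inverted. We take for granted the description of type $A$ mutations by flips of a triangulated polygon, and the fact that flips connect all triangulations \cite[Section 12.2]{FZ}.

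\section{Legendrian double twist knots}\label{sec: knots}

In this section, we fix a convenient front for $\La[w,c]$. Number the strands over each vertical line from the top. Write $\sigma_i$, $\ell_i$ and $r_i$ for a crossing, a left cusp and a right cusp in positions $i$ and $i+1$. Read from left to right, the two tangles and the front of \cite[Section 1]{HM} are
\[
Z=\ell_5\sigma_4r_3,\qquad S=\ell_3\sigma_4r_5,\qquad \La[w,c]=\ell_1\ell_3\,\sigma_2\,w\,\sigma_2^c\,r_3r_1.
\]
The rotation $(x,y,z)\mapsto(-x,-y,z)$ is contact isotopic to the identity and reflects fronts. Hence $\La[w,c]$ is Legendrian isotopic to
\begin{equation}\label{eq: front}
\La=\ell_1\ell_3\,\sigma_2^c\,w^*\,\sigma_2\,r_3r_1,
\end{equation}
where $w^*$ is $w$ read backwards with $S$ and $Z$ exchanged. From now on we work with the resolution of this front; see Figure~\ref{fig: front}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.95,yscale=.55,out=0,in=180]
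\draw (0,2.5) to (1,3) -- (9.5,3) to (10.5,2.5);
\draw (0,2.5) to (1,2) to (2,1) to (3,2) -- (8.5,2) to (9.5,1) to (10.5,.5);
\draw (0,.5) to (1,1) to (2,2) to (3,1) -- (4.5,1) to (5.5,.5);
\draw (0,.5) to (1,0) -- (3.5,0) to (4.5,-1) -- (7,-1) to (8,0) -- (9.5,0) to (10.5,.5);
\draw (2.5,-1.5) to (3.5,-1) to (4.5,0) to (5.5,.5);
\draw (2.5,-1.5) to (3.5,-2) -- (8,-2) to (9,-1.5);
\draw (6,.5) to (7,0) to (8,-1) to (9,-1.5);
\draw (6,.5) to (7,1) -- (8.5,1) to (9.5,2) to (10.5,2.5);
\node at (1.5,2.3) {$a_1$}; \node at (2.5,2.3) {$a_2$};
\node at (4,.4) {$b_1$}; \node at (7.5,.4) {$b_2$}; \node at (9,2.4) {$b_3$};
\node at (5.5,1.1) {$e_1$}; \node at (9.3,-1.5) {$e_2$};
\node at (10.8,.5) {$e_3$}; \node at (10.8,2.5) {$e_0$};
\end{tikzpicture}
\caption{The front \eqref{eq: front} for $c=2$ and $w^*=ZS$.}\label{fig: front}
\end{figure}

Let $n\geq2$ be the length of $w$. The \dfn{twist region} $\sigma_2^c$ has crossings $a_1,\dots,a_c$, from left to right. The $j$th letter of $w^*$ has a crossing $b_j$ and a right cusp $e_j$. The last crossing is $b_{n+1}$, and the final lower and upper cusps are $e_{n+1}$ and $e_0$. We put $t$ on the loop of $e_0$.

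\begin{lemma}\label{lemma: front}
For $c=0$, the front \eqref{eq: front} is a standard unknot. For every even $c$, it is a knot with rotation number zero, and $|a_j|=\pm m$, $|b_j|=0$, $|e_j|=1$.
\end{lemma}

\begin{proof}
A Reidemeister I move reduces each of $\ell_3Z$ and $\ell_3S$ to $\ell_3$. For $c=0$ this removes $w^*$, and one more such move leaves $\ell_1r_1$. An even number of twists returns each strand to its position, so $\La$ is a knot for all even $c$.

Give the four initial strands Maslov potentials $1,0,\nu,\nu-1$. Then $|a_j|=\pm\nu$. The cusp conditions force $Z$ to lower the last two potentials by one, $S$ to raise them by one, and the crossing of each letter to have degree zero. The potential closes up at the last two cusps when these potentials arrive as $0,-1$, and then $|b_{n+1}|=0$. This happens for an integer $\nu$ with $|\nu|=m$.
\end{proof}

Since $m$ is even, the two strands of the twist region run in the same direction. We orient them to the right.

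\section{Augmentation varieties of Legendrian double twist knots}\label{sec: aug}

In this section, we compute just enough of the differential to embed $\Aug_m(\La)$ in $X_c$. We start with an observation about immersed disks in any Lagrangian projection.
\begin{itemize}
\item[$(*)$] No disk meets the unbounded face. A disk with a convex corner in a face that is a bigon is equal to that bigon.
\end{itemize}
For the second claim, the face lifts to the disk at that corner, and both of its sides then lie on the boundary of the disk.

\begin{proposition}\label{prop: embed}
The map $\pi(\epsilon)=(\epsilon(a_1),\dots,\epsilon(a_c))$ is a closed embedding of $\Aug_m(\La)$ in $X_c$.
\end{proposition}

\begin{proof}
Take a disk counted by $\partial$, other than the loop of a right cusp. Cut it along vertical lines into intervals, and follow these from right to left, as in \cite[Section 2]{Ng}. A new interval can appear only at the tip of a loop or at a corner in a left quadrant. In the first case the disk would be the loop. So exactly one interval appears, in the left quadrant of the positive corner. As the disk is simply connected, two intervals can then never merge. Therefore \emph{an endpoint of an interval can reach a left cusp only by meeting the other endpoint there}. Intervals split only around the tips of loops.

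The left quadrant of $a_j$ lies in the unbounded face or in a bigon with two positive corners. By $(*)$, we have $\partial a_j=0$.

Each letter of $w^*$ opens a new pair of strands, crosses it once with the old pair, and closes the old pair. Just to the right of its crossing $b_j$, consider an interval spanning one of the two pairs. If its inner endpoint went straight through $b_j$, then one of its endpoints would reach the left cusp of the letter alone. So the interval turns a corner at $b_j$. If it spans the new pair, it then ends at that left cusp. If it spans the old pair, it continues to the previous letter, or to the twist region if $j=1$.

In the twist region, an interval spanning the lower pair keeps its lower endpoint in position $4$. At $a_j$, its upper endpoint either turns a corner or rises to position $2$. In the latter case it must come down again at $a_{j-1}$. The resulting monomials are obtained from $a_1\cdots a_c$ by deleting disjoint adjacent pairs, and their sum is $K_c$. They all have the same sign, since each uses an even number of bottom quadrants at crossings that are oriented alike. Adding the loops, we get
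\begin{align*}
\partial e_1&=\pm1\pm K_cb_1,\\
\partial e_j&=\pm1\pm b_{j-1}b_j\qquad(2\le j\le n),\\
\partial e_{n+1}&=\pm1\pm b_nb_{n+1}+G.
\end{align*}
Here $G$ counts the disks that go straight through $b_{n+1}$, so it involves only chords to the left of $b_{n+1}$.

An $m$-graded augmentation kills every $e_j$ and sends $t$ to $-1$. The equations above force $K_c\neq0$, and they express $b_1,\dots,b_{n+1}$ successively as regular functions on $X_c$. The augmentations therefore form a closed subset of the graph of these functions. Homotopic augmentations agree on the cycles $a_j$, so they are equal.
\end{proof}

We have computed neither $G$ nor $\partial e_0$. Corollary~\ref{cor: onto} will show that the remaining equations impose no further condition.

\section{Cluster structures on augmentation varieties $\Aug_m(\La[w,c])$}\label{sec: cluster}

In this section, we prove \eqref{eq: angle} on a cluster chart and then find the same formula on a filling. We finish by matching the seed with the geometry of that filling.

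Label the vertices of a convex polygon by $0,1,\dots,c+1$. We call $\{0,c+1\}$ its \dfn{long side} and the other sides \dfn{short}. We identify a triangulation $T$ with the set of $c$ edges formed by its diagonals and the long side.

\subsection{The cluster variety $X_c$}
Put $\bar a_j=(-1)^ja_j$. Define vectors by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{j+1}=\bar a_jv_j-v_{j-1}$, and set $P_{ij}=P_{ji}=\det(v_i,v_j)$ for $i\le j$. The recursion gives
\[
P_{j,j+1}=1,\qquad P_{j-1,j+1}=\bar a_j,\qquad P_{0,j+1}=(-1)^{j(j+1)/2}K_j.
\]
For $i,j,k,l$ in cyclic order, the Pl\"ucker relation is the Ptolemy relation
\begin{equation}\label{eq: ptolemy}
P_{ik}P_{jl}=P_{ij}P_{kl}+P_{il}P_{jk}.
\end{equation}

For $j\geq i+2$, the polynomials $P_{ij}$ are irreducible and pairwise non-proportional. Indeed, $P_{ij}$ has leading term $\bar a_{i+1}\cdots\bar a_{j-1}$, and $P_{ij}=\bar a_{j-1}P_{i,j-1}-P_{i,j-2}$ is linear in $\bar a_{j-1}$. Its two coefficients have no common zero, because $v_{j-2},v_{j-1}$ is always a basis and $v_i\neq0$.

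Let $U_T\subset X_c$ be the locus where $P_e\ne0$ for all $e\in T$. Let $Q_T$ be the quiver with vertex set $T$ in which the long side is frozen and each triangle $i<k<j$ contributes the arrows $ik\to ij\to kj\to ik$. Arrows that involve a short side are omitted.

\begin{proposition}\label{prop: cluster}
Formula \eqref{eq: angle} holds on $U_T$ for $1\leq p\leq c$, and $\SO(U_T)$ is the Laurent polynomial ring in the $P_e$ with $e\in T$. The seeds $(Q_T,\{P_e\}_{e\in T})$ form a cluster structure on $X_c$.
\end{proposition}

\begin{proof}
Fix $p$ and write $h(q,q')=P_{qq'}/(P_{pq}P_{pq'})$. For $p,q,q',q''$ in cyclic order, dividing \eqref{eq: ptolemy} by $P_{pq}P_{pq'}P_{pq''}$ gives
\[
h(q,q'')=h(q,q')+h(q',q'').
\]
The sum of $h$ over the triangles at $p$ therefore telescopes to $h(p+1,p-1)=\bar a_p$, which is \eqref{eq: angle}. It follows that the $c$ units $P_e$ and their inverses generate $\SO(U_T)$. They are algebraically independent because $U_T$ has dimension $c$.

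A flip of $T$ mutates $Q_T$, and its exchange relation is \eqref{eq: ptolemy}, so our seeds form a full mutation class. The cluster algebra contains every $\bar a_p$ as well as $K_c^{-1}$, so it equals $\SO(X_c)$. Finally, the fan triangulations at $0$ and at $c+1$ share no diagonal. At a point outside both of their charts, two distinct irreducible polynomials vanish. These two charts thus cover $X_c$ up to codimension two. Since $X_c$ is smooth, the upper cluster algebra $\bigcap_T\SO(U_T)$ also equals $\SO(X_c)$.
\end{proof}

The fan at $0$ gives the quiver $K_1\to\dots\to K_{c-1}\to\boxed{K_c}$, which up to the signs of the variables is the initial seed of \cite{HM}.

\subsection{Exact Lagrangian fillings and cluster charts}
We may draw the two strands of the twist region as $z=\pm f(x)$, so that $a_j$ is the critical point of $f$ just before its $j$th zero. We prepare $\La$ by two isotopies.
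\begin{itemize}
\item Prolong the first two cusps to the left. The upper pair of strands has the larger slopes, so its cusp passes between the strands of the lower pair. This adds a zero of $f$ to the left of $a_1$, and it changes the Lagrangian projection only by a planar isotopy.
\item To the right of the last zero, create a local maximum and a local minimum of $|f|$, both higher than all of its earlier maxima. This is a Reidemeister II move of the Lagrangian projection. Call the new maximum $a_{c+1}$.
\end{itemize}
By Proposition~\ref{prop: maps}(2), neither isotopy changes $a_1,\dots,a_c$.

Now $f$ has $c+1$ zeros, and each $a_k$ with $k\le c$ is the only chord between two consecutive zeros. It is contractible, since we can flatten that lobe of $f$. Its two positive quadrants lie in the unbounded face or in bigons with two positive corners, so $(*)$ gives the hypothesis of Proposition~\ref{prop: maps}(3). Pinching $a_k$ merges two zeros and preserves these properties for the remaining chords. All of the pinches take place in a box $\{x\in I,\ |y|<\delta\}$ that meets no other strand.

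Given $T$, cut off its triangles one at a time. At each step, remove a vertex $k\in\{1,\dots,c\}$ together with the triangle $i<k<j$ that it forms with its current neighbors, and pinch $a_k$. Call the new base points $s_k$ and $-s_k^{-1}$. After $c$ pinches, undoing the two isotopies gives the front \eqref{eq: front} with $c=0$. By Lemma~\ref{lemma: front} this is a standard unknot $U$, and we cap it off to obtain a filling $L_T$. Two cutting orders differ by exchanging consecutive pinches with disjoint supports, so $L_T$ is well defined up to Hamiltonian isotopy.

The surface $L_T$ is a disk with $c$ handles attached, and the relation imposed by the cap is just $t=-1$. Thus $\Bbbk[H_1(L_T)]=\Bbbk[s_1^{\pm1},\dots,s_c^{\pm1}]$. Put
\[
\bar s_l=(-1)^ls_l,\qquad A_{ij}=A_{ji}=\prod_{i<l<j}\bar s_l\quad(i<j).
\]

\begin{theorem}\label{thm: charts}
The filling $L_T$ has Maslov number $m$. The map $\pi\circ\phi_{L_T}$ is an isomorphism onto $U_T$, and it pulls $P_e$ back to $A_e$ for every $e\in T$.
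\end{theorem}

\begin{proof}
Consider the pinch for the triangle $i<k<j$. The bigons at $a_k$ join it to $a_j$ and, if $i\neq0$, to $a_i$. Each bigon uses one left and one right quadrant, at crossings that are oriented alike, so its sign is $-1$. Each earlier pinch $l$ inside it contributes the factor $(-s_l^{-1})s_l^{-1}=-s_l^{-2}$. Hence
\[
a_i\mapsto a_i-s_k^{-1}\prod_{i<l<k}(-s_l^{-2}),\qquad a_k\mapsto s_k,\qquad a_j\mapsto a_j-s_k^{-1}\prod_{k<l<j}(-s_l^{-2}),
\]
and the other chords are fixed. In the barred variables all of the signs become positive. Since $A_{ij}=A_{ik}\bar s_kA_{kj}$, the map reads
\[
\bar a_i\mapsto\bar a_i+\frac{A_{kj}}{A_{ik}A_{ij}},\qquad
\bar a_k\mapsto\frac{A_{ij}}{A_{ik}A_{kj}},\qquad
\bar a_j\mapsto\bar a_j+\frac{A_{ik}}{A_{ij}A_{kj}}.
\]
So each triangle contributes one term to each of its vertices. Composing the pinches gives, for $1\le p\le c$,
\begin{equation}\label{eq: angleL}
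\epsilon_{L_T}(\bar a_p)=\sum_{\text{triangles } pqq' \text{ of } T}\frac{A_{qq'}}{A_{pq}A_{pq'}}.
\end{equation}

One term of this sum is $\bar s_p$, and the others involve only variables from earlier pinches. As $\epsilon_{L_T}$ preserves degrees, $|s_p|=|a_p|=\pm m$. The $s_p$ represent a basis of $H_1(L_T)$, so the Maslov number is $m$. In particular, $\phi_{L_T}$ takes values in $\Aug_m(\La)$.

The relations $\bar s_k=A_{ij}/(A_{ik}A_{kj})$ show that the $c$ monomials $A_e$, $e\in T$, are also coordinates on the torus of local systems. By Proposition~\ref{prop: cluster}, the assignment $P_e\mapsto A_e$ is then an isomorphism $\SO(U_T)\to\Bbbk[H_1(L_T)]$. By \eqref{eq: angle} and \eqref{eq: angleL}, it agrees with $\epsilon_{L_T}$ on every $\bar a_p$. It is therefore the pullback by $\pi\circ\phi_{L_T}$.
\end{proof}

\begin{corollary}\label{cor: onto}
The map $\pi:\Aug_m(\La)\to X_c$ is an isomorphism.
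\end{corollary}

\begin{proof}
It is a closed embedding, and its image contains the dense set $U_T$.
\end{proof}

\subsection{Cluster coordinates from $\L$-compressing cycles}
Let $\alpha_k$ be the core of the $k$th handle of $L_T$, closed up by an arc in the disk that caps $U$. These curves form a basis of $H_1(L_T)$. Along $U$ we meet the upper ends of the cores in the order $1,\dots,c$, and then their lower ends in the same order. Orient the cores alike, each going between its lower and upper ends in the same sense. Any two of the curves then cross once in the cap, always with the same sign. We normalize the intersection form so that
\begin{equation}\label{eq: form}
\langle\alpha_k,\alpha_l\rangle=1\qquad(k<l).
\end{equation}
The opposite convention reverses all arrows and gives the same cluster structure. By Proposition~\ref{prop: maps}(4), we can choose the common orientation of the cores so that a class $\eta$ is the monomial $\prod_ks_k^{\langle\eta,\alpha_k\rangle}$.

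Each $e=ij\in T$ belongs to exactly one triangle $i<k<j$. If $e$ is a diagonal, the triangle on its other side has middle vertex $k'\in\{i,j\}$, and we set $\gamma_e=\alpha_k-\alpha_{k'}$. If $e$ is the long side, we set $\gamma_e=\alpha_k$. This change of basis is unitriangular.

\begin{theorem}\label{thm: cycles}
The intersection quiver of the basis $\{\gamma_e\}_{e\in T}$ is $Q_T$, and the monomials $A_e$ are, up to sign, the dual basis. For each diagonal $e$, the class $\gamma_e$ is represented by an $\L$-compressing cycle. Surgery along this cycle turns $L_T$ into the filling of the flipped triangulation.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: weaves}(1), we may take the part of $L_T$ formed by the pinches to be a weave $\pm dF$ on the tree dual to $T$. The core of the $k$th handle is the lift of a path that follows the tree from the $k$th vertex down to the root, sidestepping the later vertices. Below the vertex $k'$, the curves $\alpha_k$ and $\alpha_{k'}$ are parallel and oriented alike. Hence $\gamma_e$ is represented by the circle over the edge $e^*$ dual to $e$. For the long side, it is the lift of the root edge, closed up in the cap.

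Two of these curves are disjoint unless their edges belong to a common triangle $i<k<j$. For such a triangle, write $\gamma_{ik}=\alpha_p-\alpha_k$ and $\gamma_{kj}=\alpha_q-\alpha_k$, omitting any short side. Then $i<p<k<q<j$, and \eqref{eq: form} gives
\[
\langle\gamma_{ik},\gamma_{ij}\rangle=\langle\gamma_{ij},\gamma_{kj}\rangle=\langle\gamma_{kj},\gamma_{ik}\rangle=1.
\]
These are the arrows of $Q_T$.

Let $ij\in T$. The class of the monomial $\pm A_{ij}$ pairs to $1$ with $\alpha_l$ if $i<l<j$, and to $0$ otherwise. These indices $l$ are the middle vertices of the triangles cut off by $ij$, so they form the subtree above the edge dual to $ij$. The class therefore pairs to $1$ with $\gamma_{ij}$ and to $0$ with every other $\gamma_e$.

For a diagonal $e$, the compressing disk is the usual one for a short {\sf I}-cycle \cite{CZ,CW}:
\[
D_e=\{\theta\,dF_u \mid u\in e^*,\ -1\le\theta\le1\}.
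\]
Since $F$ vanishes on $e^*$, this set lies in the conormal bundle of $e^*$ and is Lagrangian. Near an endpoint of $e^*$ we have $|dF|=\frac32|\zeta|^{1/2}$, so $D_e$ is bounded there by a parabola and is a smooth disk. It lies over the box containing the pinches, where the only points of $L_T$ in the fiber at $u$ are $\pm dF_u$. Thus $D_e$ meets $L_T$ exactly in its boundary, the circle over $e^*$. The last claim is Proposition~\ref{prop: weaves}(2), since flipping $e$ flips $e^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} and Corollary~\ref{cor: catalan}]
The isomorphism is Corollary~\ref{cor: onto}. Parts (1), (2) and (3) follow from Proposition~\ref{prop: cluster}, Theorem~\ref{thm: charts} and Theorem~\ref{thm: cycles}. Neither $X_c$ nor its seeds depend on $w$, which gives the last assertion of the theorem.

The $P_e$ are distinct irreducible polynomials, so distinct triangulations have distinct charts. By Proposition~\ref{prop: maps}(1), their fillings are not Hamiltonian isotopic. There are $\frac1{c+1}\binom{2c}{c}$ triangulations.
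\end{proof}

\begin{thebibliography}{CSHW}

\bibitem[Cas]{Cas} R.~Casals, \emph{Algebraic and geometric aspects of Demazure weaves}, arXiv:2611.17155.

\bibitem[CC]{CC} J.~H.~Conway and H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973).

\bibitem[CN]{CN} R.~Casals and L.~Ng, \emph{Braid loops with infinite monodromy on the Legendrian contact DGA}, J. Topol. \textbf{15} (2022), 1927--2016.

\bibitem[CSHW]{CSHW} O.~Capovilla-Searle, J.~Hughes and D.~Weng, \emph{Augmentations, fillings, and clusters for 2-bridge links}, arXiv:2308.11858.

\bibitem[CW]{CW} R.~Casals and D.~Weng, \emph{Microlocal theory of Legendrian links and cluster algebras}, Geom. Topol. \textbf{28} (2024).

\bibitem[CZ]{CZ} R.~Casals and E.~Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, Geom. Topol. \textbf{26} (2022).

\bibitem[EHK]{EHK} T.~Ekholm, K.~Honda and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

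\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: finite type classification}, Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[GSW]{GSW} H.~Gao, L.~Shen and D.~Weng, \emph{Augmentations, fillings, and clusters}, Geom. Funct. Anal. \textbf{34} (2024).

\bibitem[HM]{HM} J.~Hughes and J.~Ma, \emph{Cluster structures from Legendrian double twist knots: a comparative approach}, arXiv:2610.02086.

\bibitem[Hug]{Hug} J.~Hughes, \emph{Lagrangian fillings in A-type and their K\'alm\'an loop orbits}, Rev. Mat. Iberoam. \textbf{39} (2023).

\bibitem[Kar]{Kar} C.~Karlsson, \emph{A note on coherent orientations for exact Lagrangian cobordisms}, Quantum Topol. \textbf{11} (2020).

\bibitem[Lev]{Lev} C.~Leverson, \emph{Augmentations and rulings of Legendrian knots}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[Ng]{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology \textbf{42} (2003), 55--82.

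\bibitem[Pan]{Pan} Y.~Pan, \emph{Exact Lagrangian fillings of Legendrian $(2,n)$ torus links}, Pacific J. Math. \textbf{289} (2017).

\bibitem[Pen]{Pen} R.~C.~Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[TZ]{TZ} D.~Treumann and E.~Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\end{thebibliography}

\end{document}
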